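\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Gl}{\mathrm{GL}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\hq}{/\!\!/}
\newcommand{\lra}{\longrightarrow}

\title{A note on circle actions and foliated sphere bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

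\begin{document}

\begin{abstract}
We give a short proof of Prigge's theorem that the Euler class and the first
Pontrjagin class of flat $\bS^3$-bundles are algebraically independent over
$\bQ$. The proof consists of writing down one foliation. It applies without
change to every odd sphere and shows that $H^*(\B\SO(2n);\bQ)$ injects into
$H^*(\B\Diff_+^\delta(\bS^{2n-1});\bQ)$ for all $n$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\B\mathrm{S}\Gamma_d$ for Haefliger's classifying space of smooth,
transversely oriented Haefliger structures of codimension $d$. Its normal
bundle is $\nu^*\gamma_d$, where
$\nu\colon\B\mathrm{S}\Gamma_d\to\B\Gl_d^+(\bR)$ is induced by taking
derivatives and $\gamma_d$ is the universal oriented vector bundle. By a
\emph{bundle map} we mean a continuous map of oriented vector bundles that is
an orientation-preserving linear isomorphism on each fibre. The only property
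of $\B\mathrm{S}\Gamma_d$ needed for our main theorem is that it classifies
foliations \cite{Hae71}:
\begin{itemize}
\item[(H)] If $F\subset TW$ is the tangent bundle of a smooth, transversely
oriented foliation of codimension $d$ on a manifold $W$, then the classifying
map $W\to\B\mathrm{S}\Gamma_d$ of the foliation is covered by a bundle map
$TW/F\to\nu^*\gamma_d$.
\end{itemize}

For a closed oriented $d$-manifold $M$, the group $\Diff_+(M)$ acts by
$g\cdot\tau=\tau\circ Dg^{-1}$ on the space $\Bun(TM,\nu^*\gamma_d)$ of bundle
maps, which carries the compact-open topology. The interest of this action
comes from Nariman's equivariant form of the Mather--Thurston theorem
\cite[Cor.\,2.5]{Nar23}. If $\Diff_+^\delta(M)$ is the underlying discrete
group, it says that the natural map $\B\Diff^\delta_+(M)\to\B\Diff_+(M)$ factors
as
\begin{equation}\label{MT}
\B\Diff_+^\delta(M)\overset{\beta}{\lra}
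\Bun(TM,\nu^*\gamma_d)\hq\Diff_+(M)\overset{p}{\lra}\B\Diff_+(M),
\end{equation}
where $\beta$ is acyclic and $p$ is the projection of the homotopy quotient.
Characteristic classes of flat bundles can therefore be detected by letting a
Lie group $G$ act on $M$ and using the commutative square
\begin{equation}\label{square}
\begin{tikzcd}
\Bun(TM,\nu^*\gamma_d)\hq G\arrow{r}\arrow{d}{p} &
\Bun(TM,\nu^*\gamma_d)\hq\Diff_+(M)\arrow{d}{p}\\
\B G\arrow{r} & \B\Diff_+(M).
\end{tikzcd}
\end{equation}

For $M=\bS^{2n-1}$ there are classes
$e,p_1,\dots,p_{n-1}\in H^*(\B\Diff_+(\bS^{2n-1});\bQ)$ that restrict to the
Euler and Pontrjagin classes on $\B\SO(2n)$ (see \cite[Sect.\,1]{Nar23}).
Morita \cite{Mor84} showed that no power of $e$ vanishes on flat circle
bundles. Nariman \cite[Thm.\,1.2]{Nar23} used the Hopf action to show, for all
$n$, that no monomial in these classes vanishes on flat bundles, and he left
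open whether the monomials are linearly independent. Prigge \cite{Pri24} proved
that they are for $n=2$, by studying \eqref{square} for the standard torus
$T^n$ acting on $\bS^{2n-1}\subset\bC^n$. His main theorem is the case $n=2$ of
the following statement.

\begin{thm}\label{MAIN}
For every $n\geq1$, the map
\[
p^*\colon H^*(\B T^n;\bQ)\lra
H^*(\Bun(T\bS^{2n-1},\nu^*\gamma_{2n-1})\hq T^n;\bQ)
\]
is injective.
\end{thm}

\begin{cor}\label{flat}
For every $n\geq1$, the classes $e,p_1,\dots,p_{n-1}$ are algebraically
independent in $H^*(\B\Diff_+^\delta(\bS^{2n-1});\bQ)$.
\end{cor}

\begin{proof}
A nonzero polynomial $y$ in these classes restricts to a nonzero class on
$\B T^n$, because $H^*(\B\SO(2n);\bQ)=\bQ[e,p_1,\dots,p_{n-1}]$ injects into
the cohomology of the classifying space of the maximal torus. Theorem
\ref{MAIN} and \eqref{square} give $p^*y\neq0$. The map $\beta$ in \eqref{MT}
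is a cohomology isomorphism, so $\beta^*p^*y\neq 0$.
\end{proof}

\begin{rem}
For $n\geq3$ the corollary answers the question raised in
\cite[Sect.\,1]{Nar23} and \cite[Sect.\,1]{Pri24}. We know of no earlier proof
in these dimensions.
\end{rem}

The first step of our proof is the same as Prigge's, who credits it to
\cite[Example 3.1.16]{AP93}: a class in $H^*(\B T^n;\bQ)$ is a polynomial, so it
can be detected on a circle in $T^n$. The difficulty is that most circles do
not act freely, whereas Nariman's construction of a fixed point in
$\Bun(TM,\nu^*\gamma_d)$ requires a free action. Prigge handles the circles
with weights $(m,m+2)$, $m$ odd, by pulling back along a branched self-cover
of $\bS^3$. This needs an equivariant trivialization built from quaternions,
Thurston's connectivity theorem for $\nu$, and rational models of mapping
spaces, after which Nariman's construction applies.

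None of these is needed here. We observe that if a circle acts on $M$ without
fixed points, then its orbits foliate $M$ whether or not the action is free,
and this foliation induces one on $(\bS^{2k+1}\times M\times\bR)/S^1$.
Its classifying map supplies an equivariant map
$\bS^{2k+1}\to\Bun(TM,\nu^*\gamma_d)$, which serves in degree $2k$ just as well
as a fixed point. The splitting of $TM$ along the orbits that we use
appears, for free actions, in \cite[Sect.\,3]{Nar23}. The foliation reflects
the classical fact that the Borel construction of an almost free action is a
classifying space for the quotient orbifold (see \cite{Hae84} and
\cite[Sect.\,4]{Car16}), although no orbifold theory enters the argument.

\section{Main result}

We write $H^*(\B S^1;\bQ)=\bQ[u]$ and $H^*(\B T^n;\bQ)=\bQ[x_1,\dots,x_n]$,
where $x_j$ is the pullback of $u$ along the $j$-th projection. Theorem
\ref{MAIN} is a consequence of the following statement about a single circle.

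\begin{prop}\label{circle}
Let $S^1$ act smoothly and without fixed points on a closed oriented
$d$-manifold $M$. Then
\[
p^*\colon H^*(\B S^1;\bQ)\lra H^*(\Bun(TM,\nu^*\gamma_d)\hq S^1;\bQ)
\]
is injective.
\end{prop}

\begin{proof}
The vector field $X$ generating the action is $S^1$-invariant and has no zeros.
Choose an invariant Riemannian metric on $M$. Fix $k\geq0$, let
$P=\bS^{2k+1}$ with the Hopf action, and let $S^1$ act on
\[
Z=P\times M\times\bR
\qquad\text{by}\qquad
\lambda\cdot(z,x,t)=(\lambda z,\lambda x,t).
\]
This action is free, since it is free on $P$. Foliate $Z$ by the submanifolds
\[
P\times(\text{an orbit in }M)\times\{t\}.
\]
This is a product of three foliations. It has codimension $(d-1)+1=d$ and
tangent bundle $F=TP\oplus\bR X\oplus0$. Each leaf is preserved by $S^1$, so
$F$ is invariant and contains the tangent lines of the orbits in $Z$.

The fibre of $TZ/F$ at $(z,x,t)$ is $(T_xM/\bR X_x)\oplus\bR$. Since
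$X_x\neq0$, the linear map
\[
T_xM\lra(T_xM/\bR X_x)\oplus\bR,\qquad
v\longmapsto([v],\langle v,X_x\rangle)
\]
is an isomorphism. As $X$ and the metric are invariant, these maps form an
equivariant isomorphism $P\times TM\times\bR\cong TZ/F$ of vector bundles over
$Z$, which we use to orient $TZ/F$.

The foliation descends to $Z/S^1$, and classifying it there gives an
$S^1$-invariant bundle map $TZ/F\to\nu^*\gamma_d$ (see Lemma \ref{descent}).
Its restriction to $t=0$ is a bundle map
\[
\Phi\colon P\times TM\lra\nu^*\gamma_d
\qquad\text{with}\qquad
\Phi(\lambda z,D\lambda(v))=\Phi(z,v).
\]
This identity says that the adjoint
\[
\varphi\colon P\lra\Bun(TM,\nu^*\gamma_d),\qquad\varphi(z)=\Phi(z,-),
\]
satisfies $\varphi(\lambda z)=\varphi(z)\circ D\lambda^{-1}$, that is,
$\varphi$ is equivariant. Passing to homotopy quotients, we see that the
classifying map of the Hopf bundle factors as
\[
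\bC\mathrm{P}^k\simeq P\hq S^1\lra
\Bun(TM,\nu^*\gamma_d)\hq S^1\overset{p}{\lra}\B S^1.
\]
Since $u^k$ is nonzero on $\bC\mathrm{P}^k$, it follows that $p^*u^k\neq0$.
This holds for every $k$, so $p^*$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Let $0\neq f\in H^{2k}(\B T^n;\bQ)$. As $f$ is a nonzero polynomial, there are
positive integers $a_1,\dots,a_n$ with $f(a_1,\dots,a_n)\neq0$. Let $S^1$ act
on $\bS^{2n-1}$ through the homomorphism
\[
c\colon S^1\lra T^n,\qquad c(\lambda)=(\lambda^{a_1},\dots,\lambda^{a_n}).
\]
No $a_j$ is zero, so this action has no fixed points. In the commutative square
\[
\begin{tikzcd}
\Bun(T\bS^{2n-1},\nu^*\gamma_{2n-1})\hq S^1\arrow{r}\arrow{d}{p} &
\Bun(T\bS^{2n-1},\nu^*\gamma_{2n-1})\hq T^n\arrow{d}{p}\\
\B S^1\arrow{r}{\B c} & \B T^n
\end{tikzcd}
\]
we have $(\B c)^*f=f(a_1,\dots,a_n)\,u^k\neq0$. By Proposition \ref{circle}
this class stays nonzero in the upper left corner. Hence $p^*f\neq0$.
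\end{proof}

\section{A fact about foliations}

It remains to justify the descent step in Proposition \ref{circle}. This is a
standard exercise with the Frobenius theorem, and we include it for
completeness.

\begin{lem}\label{descent}
Let $S^1$ act smoothly and freely on a manifold $Z$. Let $F\subset TZ$ be an
invariant, integrable subbundle of codimension $d$ that contains the tangent
lines of the orbits, and suppose that $TZ/F$ is oriented. Then there is an
$S^1$-invariant bundle map $TZ/F\to\nu^*\gamma_d$.
\end{lem}

\begin{proof}
The quotient map $q\colon Z\to W=Z/S^1$ is a smooth principal bundle. Since $F$
is invariant and contains $\ker Dq$, the image $\bar F=Dq(F)$ is a subbundle of
$TW$ with $F=(Dq)^{-1}(\bar F)$. Two sections of $\bar F$ lift along $q$ to
sections of $F$. The bracket of the lifts lies in $F$ and projects to the
bracket of the given sections. Thus $\bar F$ is integrable.

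The map $TZ/F\to TW/\bar F$ induced by $Dq$ is an isomorphism on fibres, and it
is invariant because $q$ is. The connected group $S^1$ preserves the
orientation of $TZ/F$, which therefore descends to $TW/\bar F$. Composing with
the bundle map $TW/\bar F\to\nu^*\gamma_d$ from (H) proves the lemma.
\end{proof}

\end{document}
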